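# Optimal convergence of the truncation method for Green's functions in time-dependent fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the truncation to $2M+1$ 'photoblocks' converges for the Green's function of electrons in a homogeneous AC field of arbitrary strength. At broadening $\eta$, the error is at most $e^{-\eta t_M}$ times an explicit power-law factor, where $t_M\sim\sqrt M$ is essentially the least time in which a classical electron can absorb $M$ photons. For the time-averaged Green's function the exponent doubles. The bounds hold in operator norm, in any dimension, volume and magnetic field, and for any static potential bounded below. A square well and cyclotron resonance show that the exponent is optimal, including its constant. In particular, the method does not in general converge exponentially. For a localized scatterer, in contrast, we prove convergence at real energies, with error $(C\ln M/M)^M$ for the time-averaged Green's function.

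## I. Introduction

Calculations for periodically driven electrons usually replace the time-dependent problem by an infinite matrix of Fourier components [1], which then has to be cut off. Brandes [2] formulated this truncation method for the Green's function in an arbitrary static potential, in both a plane wave basis and an eigenstate basis. He observed rapid convergence in two numerical examples but gave no error estimate. Similar truncations are used in matrix continued fractions, in Floquet dynamical mean-field theory [3] and in laser-assisted scattering [4].

For bounded Hamiltonians the convergence is well understood, because Floquet states are localized in photon number [5]. Mizuta and Fujii [6] obtained a cutoff for the time evolution that grows with the norm of the drive. Mizuta [7] obtained one for quasienergies that grows with the norm of the Hamiltonian. An electric field, however, couples to the velocity, and in the continuum both norms are infinite.

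Less is known for unbounded operators. Tong *et al.* [8] showed that boson cutoffs growing quadratically in time suffice, up to logarithms, and can be necessary. They assume that the coupling has norm $O(\sqrt n)$ on the first $n$ levels, whereas here even two adjacent photoblocks are coupled by an unbounded operator. The recent estimates of Ref. [9] concern a different approximation, the Floquet–Magnus expansion.

In this paper we treat the continuum problem of Ref. [2] with no cutoff in energy or volume. First, we derive explicit error bounds for both truncations, Eqs. (11) and (15), and lower bounds with the same exponents, Eqs. (17) and (22). Second, for scatterers of finite range, including double barriers, we remove the broadening and obtain a faster than exponential rate, Eq. (27). Both parts use complex time, which plays the role of the exponential weights of Combes, Thomas and Davies [10].

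Section II defines the model and the truncations. Section III treats arbitrary potentials and Section IV localized scatterers. Section V concludes, and three technical derivations are given in appendices.

## II. General formulation

### A. Time-dependent field

We set $\hbar=e=m^*=1$ and take the frequency $\Omega$ as the unit of energy. Dropping the global phase due to $\mathbf A^2$, as in Ref. [2], we have

$$H(t)=H_0-\mathbf A(t)\cdot\mathbf v,\qquad H_0=\tfrac12\mathbf v^2+V(\mathbf x),\qquad \mathbf A(t)=\mathbf a e^{-it}+\mathbf a^*e^{it}. \tag{1}$$

The field $\mathbf E=-\dot{\mathbf A}$ has arbitrary polarization. Let $E_0>0$ be the maximum of $|\mathbf E|$ and $\bar E$ its time average. Then $\max|\mathbf A|=E_0$, $|\mathbf a|\le E_0/\sqrt2$ and $2E_0/\pi\le\bar E\le E_0$. The two extremes correspond to linear and circular polarization.

The velocity $\mathbf v$ may include a static vector potential, and the system may have hard walls. We choose the zero of energy so that $V\ge0$, and define $H_0$ by its quadratic form. The upper bounds of Section III use only that the components of $\mathbf v$ are symmetric and that

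$$\|\mathbf v\phi\|^2\le2\langle\phi,H_0\phi\rangle . \tag{2}$$

### B. Dyson equation and its truncations

Consider periodic vectors $\psi(t)=\sum_n\psi_ne^{-int}$ with $\|\psi\|^2=\sum_n\|\psi_n\|^2$. The operator $N=i\partial_t$ counts absorbed photons. Let $K=H(t)-N$, and let $U(t,s)$ be the propagator of $H(t)$. For $z=\omega+i\eta$ with $\eta>0$, one has [1]

$$\Gamma(z):=(z-K)^{-1}=-i\int_0^\infty du\,e^{izu}e^{-iKu},\qquad (e^{-iKu}\psi)(t)=U(t,t-u)\psi(t-u). \tag{3}$$

The block $\Gamma_{rs}$ is the retarded function $G^R(z+\frac{r+s}2,s-r)$ of Ref. [2]. The column $s=0$, as a function of $\omega$, determines all blocks, and $\Gamma_{00}$ is the time-averaged Green's function.

We denote by $P_0$, $P$, $Q$ and $R_m$ the projections on $n=0$, $|n|\le M$, $|n|>M$ and $|n|\ge m$, respectively, with $M\geq1$. For $f$ in block $0$, the vector $\psi=\Gamma f$ solves

$$(z+n-H_0)\psi_n+\mathbf a\cdot\mathbf v\,\psi_{n-1}+\mathbf a^*\cdot\mathbf v\,\psi_{n+1}=\delta_{n0}f . \tag{4}$$

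Domains are discussed in Appendix A. Wherever the right side vanishes, take the real part of the scalar product with $\psi_n$ and use Eq. (2). This gives a quadratic inequality for $\|\mathbf v\psi_n\|$, from which

$$\|\mathbf v\psi_n\|\le\sqrt{2(\omega+n)_+}\,\|\psi_n\|+\sqrt2E_0\left(\|\psi_{n-1}\|+\|\psi_{n+1}\|\right), \tag{5}$$

where $x_+=\max(x,0)$.

The two truncations of Ref. [2] act on the range of $P$ and read

$$\Gamma^M=(z-PKP)^{-1},\qquad\text{or}\qquad\Gamma^M=(1-P\gamma^0PW)^{-1}P\gamma^0P. \tag{6}$$

The first is the eigenstate truncation. In the second, the plane wave truncation, $W$ is the bounded static potential treated as the self energy, and $\gamma^0=(z-K+W)^{-1}$. Since $W$ commutes with $P$, the resolvent identity shows that the second expression exists and equals $P(z-K+WQ)^{-1}P$.

## III. Truncation in an arbitrary static potential

### A. Propagator at complex times

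In this subsection and the next we take $H_0$ and $\mathbf v$ bounded, so that $U(t,s)$ is entire in both times. No estimate will depend on their norms, and Appendix A removes the restriction.

Let $\phi(r)$ solve the Schrödinger equation along a path $\zeta=r+i\tau(r)$, $s\le r\le t$, with $\tau'\le0$. Put $\mathbf b=\mathrm{Im}[\zeta'\mathbf A(\zeta)]$. By Eq. (2),

$$\frac12\frac{d}{dr}\|\phi\|^2=\tau'\langle\phi,H_0\phi\rangle-\mathbf b\cdot\langle\phi,\mathbf v\phi\rangle\le-\frac{|\tau'|}2\|\mathbf v\phi\|^2+|\mathbf b|\,\|\phi\|\,\|\mathbf v\phi\|\le\frac{|\mathbf b|^2}{2|\tau'|}\|\phi\|^2 . \tag{7}$$

The static potential has dropped out.

For a monochromatic field, $\mathbf b=\frac d{dr}[\mathbf A(r)\sinh\tau]$. Expanding the square and using $\mathbf E=-\dot{\mathbf A}$, we find

$$\frac{|\mathbf b|^2}{2|\tau'|}=\frac{|\mathbf E|^2}{2(\coth\tau)'}-\frac{d}{dr}\left[\frac{|\mathbf A|^2}4\sinh2\tau\right]-\frac{|\mathbf A|^2}{2}|\tau'|\sinh^2\tau . \tag{8}$$

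Fix $\theta_0>\theta_1>0$, and let $\tau$ decrease either from $\theta_0$ to $\theta_1$ or from $-\theta_1$ to $-\theta_0$. In both cases $\coth\tau$ increases by $\Delta=\coth\theta_1-\coth\theta_0$. We choose the path with

$$(\coth\tau)'=\Delta|\mathbf E|/\Xi,\qquad \Xi=\int_s^t|\mathbf E|\,dr .$$

The first term in Eq. (8) then integrates to $\Xi^2/2\Delta$, and the second to at most $\kappa:=\frac14E_0^2\sinh2\theta_0$. The third is nonpositive. Hence

$$\|U(t+i\theta_1,s+i\theta_0)\|,\ \|U(t-i\theta_0,s-i\theta_1)\|\le\exp\left(\frac{\Xi^2}{2\Delta}+\kappa\right). \tag{9}$$

By continuity this also holds for $t=s$.

### B. Decay of the photoblocks

Define $(S(w)f)(t)=U(t,t-w)f$, which is the entire continuation of $e^{-iKw}P_0$. A shift $t\to t+i\tau$ multiplies the $n$-th Fourier component by $e^{n\tau}$. We use $\tau=\theta_1$ for $n\ge m$ and $\tau=-\theta_0$ for $n\le-m$. Parseval's identity and Eq. (9) give

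$$\|R_mS(u-i\theta)\|\le\sqrt2\exp\left(-m\theta_1+\frac{\Xi_u^2}{2\Delta}+\kappa\right),\qquad\theta=\theta_0-\theta_1 . \tag{10}$$

Here $\Xi_u$ is the largest integral of $|\mathbf E|$ over an interval of length $u\geq 0$. Since $|\mathbf E|$ has period $\pi$, we have $\Xi_u\le\bar E(u+\pi)$.

From Eq. (10) we now derive our central estimate. *For all real $\omega$, all $\eta>0$ and all $m\ge1$,*

$$\|R_m\Gamma(\omega\pm i\eta)P_0\|\le\epsilon_m:=\left(\eta^{-1}+2t_m\right)e^{-\eta(t_m-5)}, \tag{11}$$

*where*

$$t_m=\frac{\sqrt{2(\omega_++m)+q^2}-\sqrt{2\omega_++q^2}}{\bar E},\qquad q=E_0+\frac{4\eta}{\bar E}. \tag{12}$$

The energy $\varepsilon$ of a classical electron obeys $d\sqrt{2\varepsilon}/dt\le|\mathbf E(t)|$. Apart from the offset $q$, $t_m$ is therefore the time needed to gain the energy $m$ at the largest possible mean rate.

For $t_m\le\pi$, Eq. (11) follows from $\|\Gamma\|\le1/\eta$. Otherwise put $\lambda_*=2\eta/\bar E$ and $k(\varepsilon)=\sqrt{2\varepsilon+q^2}$. For $0<\lambda\le\lambda_*$ choose

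$$\tanh\theta_0=\lambda/k(\omega_+),\qquad\tanh\theta_1=\lambda/k(\omega_++m).$$

Then $\Delta=\bar Et_m/\lambda$. Because $k_0:=k(\omega_+)\ge E_0+2\lambda$, we have $\theta_0<1$ and

$$\kappa=\frac{E_0^2\lambda k_0}{2(k_0^2-\lambda^2)}\le\frac{E_0\lambda}2\le\frac{\pi\eta}2 .$$

Moreover, $2\varepsilon\le k^2-\lambda^2$ implies

$$\frac d{d\varepsilon}\left[\varepsilon\,\mathrm{artanh}\frac\lambda k\right]=\mathrm{artanh}\frac\lambda k-\frac{\varepsilon\lambda}{k(k^2-\lambda^2)}\ge\frac\lambda{2k}.$$

Integration from $\omega_+$ to $\omega_++m$ gives

$$\omega_+\theta-m\theta_1\le-\tfrac12\lambda\bar Et_m. \tag{13}$$

At $w=u-i\theta$ we have $|e^{izw}|=e^{\omega\theta-\eta u}$. Equation (10) thus becomes

$$\|e^{izw}R_mS(w)\|\le\sqrt2\exp\left\{\frac{\pi\eta}2-\eta u-\frac{\lambda\bar E}{2t_m}\left[t_m^2-(u+\pi)^2\right]\right\}. \tag{14}$$

Let $u_*=t_m-\pi$, and let $\theta_*$ be the value of $\theta$ at $\lambda=\lambda_*$. In Eq. (3) we replace the interval $[0,u_*]$ by the three segments

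$$0\to-i\theta_*\to u_*-i\theta_*\to u_* .$$

On each of them $\|e^{izw}R_mS(w)\|\le\sqrt2\,e^{-\eta(t_m-3\pi/2)}$, for the following reasons.

1. On the first, keep $\theta_1$ at its value for $\lambda_*$ and let $\theta_0$ run from $\theta_1$ to $\theta_1+\theta_*$. The bound follows from Eq. (10) with $\Xi_0=0$, and Eq. (13).
2. On the second, use Eq. (14) with $\lambda=\lambda_*$ and $(u+\pi)^2/t_m\le u+\pi$.
3. On the third, the square bracket in Eq. (14) vanishes. Every point is covered, because $\theta$ goes continuously to zero with $\lambda$.

The total length of the segments is less than $t_m$. The remaining real integral from $u_*$ to infinity has norm at most $e^{-\eta u_*}/\eta$. This proves Eq. (11) for the retarded function.

Complex conjugation combined with $t\to-t$ preserves $N$, $E_0$, $\bar E$ and Eq. (2). It exchanges retarded and advanced functions, which gives the other sign.

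### C. Error of the two truncations

Both truncations have the form $\Gamma^M=P\hat\Gamma P$, where $\hat\Gamma$ is the resolvent of a self-adjoint operator. For $\psi=\Gamma f$ with $\|f\|=1$ we can write

$$\hat\psi=\hat\Gamma(f+\rho).$$

In the plane wave truncation, $\hat\psi=\psi$ and $\rho=WQ\psi$. In the eigenstate truncation, $\hat\psi=P\psi$ and $\rho=PKQ\psi$, which involves only $\mathbf v\psi_{\pm(M+1)}$. In either case $\rho=R_M\rho$, and Eqs. (5) and (11) give $\|\rho\|\le\beta\epsilon_M$, with

$$\beta=\|W\|\qquad\text{or}\qquad\beta=E_0\left[\sqrt{2(\omega_++M+1)}+3E_0\right],$$

respectively.

Let primes denote the same quantities for $z^*$ and a second unit vector $f'$ in block $0$. Then

$$(\Gamma-\Gamma^M)f=Q\psi+P\hat\Gamma\rho,\qquad\langle f',(\Gamma-\Gamma^M)f\rangle=\langle\hat\psi'-\hat\Gamma(z^*)\rho',\rho\rangle .$$

With $\|\hat\Gamma\|\le1/\eta$ and $\|R_M\hat\psi'\|\le\epsilon_M$, we obtain for both truncations

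$$\boxed{\ \|(\Gamma-\Gamma^M)P_0\|\le\left(1+\frac\beta\eta\right)\epsilon_M,\qquad\|\Gamma_{00}-\Gamma^M_{00}\|\le\beta\left(1+\frac\beta\eta\right)\epsilon_M^2\ } \tag{15}$$

The bound extends to the Keldysh component. If the broadening comes from a structureless reservoir with distribution $0\le F\le1$, then $G^<=2i\eta\,\Gamma(z)F(\omega+N)\Gamma(z^*)$. By the first inequality at $z^*$, its central block has error at most $4(1+\beta/\eta)\epsilon_M$.

Equation (15) allows the number of blocks to be fixed in advance. The condition $t_M\ge t$ is equivalent to

$$M\ge\bar Et\sqrt{2\omega_++q^2}+\tfrac12\bar E^2t^2, \tag{16}$$

and accuracy $\delta$ is reached at $t=\eta^{-1}\ln(1/\delta)$, up to logarithms of the prefactors.

### D. Examples and lower bounds

Any approximation that retains only the blocks $|n|\le M$ makes an error of at least

$$e_M(z):=\|Q\Gamma(z)P_0\|$$

in the column $\Gamma P_0$. We now bound $e_M$ from below. The parameters $\eta$ and $E_0$ are arbitrary but fixed, and $c$, $C$ are positive constants depending only on them.

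#### 1. Cyclotron resonance

Take $d=2$, $V=0$ and a magnetic field with $[v_1,v_2]=i$. With $b=(v_1+iv_2)/\sqrt2$ one has $H_0=b^\dagger b+\frac12$. Choose $\mathbf A=E_0(\cos t,-\sin t)$, $\omega=\frac12$, and a unit vector $f$ with $bf=0$.

The vectors $|n\rangle=e^{-int}(b^\dagger)^nf/\sqrt{n!}$ span an invariant subspace. On it, $K-\frac12$ is a real tridiagonal matrix with zero diagonal and off-diagonal elements $-c_n=-E_0\sqrt{(n+1)/2}$. Thus $e^{-iKu}f$ is a coherent state, as in the boson example of Ref. [8], and Eq. (3) gives

$$|\langle n|\Gamma|0\rangle|=\int_0^\infty du\,e^{-\eta u}\frac{x^ne^{-x^2/2}}{\sqrt{n!}}\ge c\,n^{-1/4}e^{-\eta\sqrt{2n}/E_0},\qquad x=\frac{E_0u}{\sqrt2}.$$

The inequality follows from Stirling's formula on the interval $\sqrt n-1\le x\le\sqrt n$.

For the eigenstate truncation put $\mu=c_M\langle M|\Gamma^M|0\rangle$. Then

$$\Gamma^M|0\rangle=\Gamma|0\rangle+\mu\,\Gamma|M+1\rangle .$$

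Component $M+1$ of this identity gives $|\mu|\ge\eta|\langle M+1|\Gamma|0\rangle|$. Component $0$ shows that the error of the central element is $\mu\langle M+1|\Gamma|0\rangle$, since the matrix is symmetric. As $t_M=\sqrt{2M}/E_0+O(1)$, we find

$$e_M\ge c\,M^{-1/4}e^{-\eta t_M},\qquad\|\Gamma_{00}-\Gamma_{00}^M\|\ge c\,M^{-1/2}e^{-2\eta t_M}. \tag{17}$$

*Both exponents in Eq. (15) are therefore attained at a fixed energy.* In this example the truncation is a Gauss–Hermite quadrature, whose root-exponential convergence is classical [11]. Equation (15) shows that no static potential gives a slower exponent.

#### 2. Square well

For the linear polarization of Ref. [2], $E(t)=E_0\cos t$, the constant in Eq. (12) is $\bar E=2E_0/\pi$. We show that it is attained by an electron that is reflected whenever the field changes sign.

We use the following criterion, derived in Appendix B. Let $\Phi$ be a unit vector and $\Psi_u=e^{-iKu}\Phi$. Suppose that

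$$w\ge\max\{\eta,\,4\|(K-\omega_0)\Phi\|\},\qquad e^{\eta u}\ge16w/\eta,\qquad\|(N-\bar n)\Psi_u\|\le\nu ,$$

with $\nu>0$. Then for $1\le m\le\bar n-2\nu$ there is an $\omega$ with

$$|\omega-\omega_0|\le w\sqrt{2\eta u},\qquad\|R_m\Gamma(\omega+i\eta)\Phi\|\ge\frac{e^{-\eta u}}{8w}. \tag{18}$$

The photon number is found from $i[K,N]=Ev$, which gives

$$N\Psi_u=e^{-iKu}N\Phi+\int_0^udr\,e^{-iK(u-r)}Ev\,\Psi_r . \tag{19}$$

Let $k$ be a large integer, and take hard walls at $x=0$ and $x=\pi k$, with $V=0$ between them. Let $f=e^{ikx}f_0(x-\pi k/2)$, where $f_0$ is a fixed, smooth, normalized function supported in $(-1,1)$. We start this packet at a time $s\in[-\pi,\pi]$ and put $r=t-s$.

Up to a phase, $\phi=e^{-iA(t)x}U(t,s)f$ evolves under $p^2/2-E(t)x$. We write $\phi(x)=\xi(x)-\xi(-x)$, where $\xi$ evolves under $p^2/2-E(t)|y|$ on the circle $-\pi k\le y\le\pi k$. Initially, $\xi$ is $\phi$ extended by zero.

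The force is bounded by $E_0$, so Duhamel's formula gives

$$\|(p-k)\xi\|\le C(1+r).$$

The operator $X=e^{i(y/k-r)}-i$ has the Heisenberg derivative $ie^{i(y/k-r)}[(p-k)/k+1/(2k^2)]$. Initially $\|X\xi\|\le C/k$, and therefore

$$\|X\xi\|\le C(1+r)^2/k.$$

Let $\sigma=\mathrm{sgn}\cos t$, and let $\xi_-$ be the part of $\xi$ on the half circle $\sigma y<0$. There $\sigma\sin(y/k)\le0$, while $\sigma\cos r\ge|\cos t|-|s|$. It follows that $|X|=|e^{iy/k}-ie^{ir}|\ge|\cos t|-|s|$ on this half circle, and hence

$$|\cos t|\,\|\xi_-\|\le|s|+C(1+r)^2/k.$$

The relation between $\phi$ and $\xi$ gives $\|(p-k\sigma)\phi\|\le2\|(p-k)\xi\|+2k\|\xi_-\|$. Combining these estimates,

$$\big\|\big(E(t)v-k|E(t)|\big)U(t,s)f\big\|\le C\left[k|s|+(1+r)^2\right]. \tag{20}$$

Now choose

$$\Phi(s)=(2k+1)^{-1/2}\sum_{|j|\le k}e^{-ijs}f.$$

Summing the geometric series gives $|s|\,\|\Phi(s)\|\le Ck^{-1/2}$. Also $\|N\Phi\|\le k$ and $\|(K-k^2/2)\Phi\|\le Ck$.

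We insert Eq. (20) into Eq. (19) and take $u=k^{1/3}$. The leading term multiplies $\Psi_u$ by $k\int_{t-u}^t|E|=k\bar Eu+O(k)$, so that

$$\|(N-k\bar Eu)\Psi_u\|\le C\left(k+\sqrt k\,u+u^3\right)\le Ck. \tag{21}$$

Thus Eq. (18) applies with $\omega_0=k^2/2$, with $w$ and $\nu$ of order $k$, and with $m=k\bar Eu+O(k)$.

Since $\Gamma(z)e^{-ijt}=e^{-ijt}\Gamma(z+j)$, we have

$$\|R_m\Gamma(z)\Phi\|\le\sqrt{2k+1}\,\max_{|j|\le k}e_M(z+j),\qquad M=m-k-1 .$$

Hence $e_M\ge ck^{-3/2}e^{-\eta u}$ at some $\omega=k^2/2+O(k^{7/6})$. For this $\omega$ and $M$, Eq. (12) gives $t_M=u+O(1)$. We have found a sequence of wells, energies and cutoffs along which

$$e_M\ge c\,t_M^{-9/2}e^{-\eta t_M},\qquad t_M\to\infty . \tag{22}$$

*For linear polarization, too, Eq. (11) is optimal up to a power of $t_M$.*

#### 3. Parabolic well

Linear polarization also produces the $\sqrt M$ law at energies small compared with $M$. Take $H_0=(p^2+x^2)/2$, and let $\Phi$ be its ground state in block $0$. The Heisenberg momentum after a time $r$ is

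$$p\cos r-x\sin r+\tfrac r2E(t)+O(1).$$

Equation (19) then gives $\|(N-E_0^2u^2/8)\Psi_u\|\le Cu$. We apply Eq. (18) with $m=M+1$, constant $w$ and $u=\sqrt{8M}/E_0+C$. For every large $M$ there is an $\omega=O(M^{1/4})$ with

$$e_M(\omega+i\eta)\ge c\,e^{-\eta\sqrt{8M}/E_0}. \tag{23}$$

## IV. Localized scatterers at real energies

In the examples above, the electron keeps absorbing energy for a long time. A localized scatterer lets it escape, and we now show that the plane wave truncation then converges much faster, even for $\eta=0$.

Let $d\le3$, with no magnetic field. Let $V$ be bounded, of either sign, and supported in a ball with indicator function $\chi$. The ball may also contain the source and the detector. We take $W=V$ and assume that the real energy $\omega$ is not a channel threshold, that is, not an integer. On functions supported in the ball, define

$$g^0=\chi\gamma^0(\omega+i0)\chi,\qquad g=(1-g^0V)^{-1}g^0,\qquad g^M=(1-Pg^0PV)^{-1}Pg^0P. \tag{24}$$

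We assume that $1-g^0V$ is invertible, so that the exact solution $g$ exists. This holds for almost every $\omega$ (Appendix C). Such Fredholm formulations are familiar from the theory of ionization [12]. Constants may now depend on $V$, the ball, the field and $\omega$.

### A. Free Green's function

We pass to the scalar potential gauge by means of

$$D(t)=e^{i\mathbf x\cdot\mathbf A(t)+i\vartheta(t)},\qquad\dot\vartheta=\tfrac12\mathbf A^2-U_p,$$

where $U_p$ is the time average of $\mathbf A^2/2$. The operator $D$ is periodic and commutes with $V$.

Put $\tilde g=D^{-1}g^0D$ and $\tilde g_\tau=e^{\tau N}\tilde ge^{-\tau N}$. Appendix C shows that, for $\Lambda\ge1$ and $|\tau|\le\ln\Lambda$,

$$\|\tilde g_\tau\|\le e^{C\Lambda^2},\qquad\|\tilde g_\tau R_{n_0}\|\le C\Lambda^{-1/2},\qquad n_0=\lceil C_1\Lambda^2\rceil . \tag{25}$$

On the ball we also have $\|D(t+i\tau)^{\pm1}\|\le e^{C\Lambda^2}$.

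### B. Error of the plane wave truncation

For a unit vector $f$ in block $0$, the vector $\phi=D^{-1}gf$ satisfies

$$\phi=\tilde g\left[D^{-1}f+V(1-R_{n_0})\phi\right]+\tilde gR_{n_0}V\phi .$$

For large $\Lambda$, the operator in the last term has norm at most $1/2$, both with and without the weight $e^{\tau N}$, where $\tau=\pm\ln\Lambda$. Its Neumann series therefore converges in both norms. Since $\|e^{\tau N}(1-R_{n_0})\|\le\Lambda^{n_0}$, we obtain

$$\|e^{\tau N}\phi\|\le\exp(C\Lambda^2\ln\Lambda).$$

The same estimate holds for $D\phi=gf$, so that $\|R_mgP_0\|\le\exp[(C\Lambda^2-m)\ln\Lambda]$. The choice $\Lambda^2=m/\ln m$ gives, for large $m$,

$$\|R_mgP_0\|,\ \|P_0gR_m\|\le(C\ln m/m)^{m/2}. \tag{26}$$

The second bound follows because time reversal maps $g^\dagger$ to the function $g$ for the field $-\mathbf A(-t)$.

Equation (25) at $\tau=0$ shows that $\|\tilde gR_n\|\to0$. The Fourier series of $D^{-1}$ converges absolutely in norm, so $\|g^0Q\|\to0$ as $M\to\infty$. For large $M$, therefore,

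$$\hat g=(1-g^0VP)^{-1}g^0$$

exists and is uniformly bounded. The operator $1-g^0VP$ is block triangular with respect to $P$ and $Q$. Hence $g^M$ exists as well and equals $P\hat gP$.

The resolvent identities $g-\hat g=\hat gVQg=gVQ\hat g$ imply

$$g-\hat g=gQ(V-V\hat gV)Qg .$$

Together with Eq. (26), these identities give, *for all sufficiently large $M$,*

$$\boxed{\ \|(g-g^M)P_0\|\le\left(\frac{C\ln M}M\right)^{M/2},\qquad\|g_{00}-g^M_{00}\|\le\left(\frac{C\ln M}M\right)^{M}\ } \tag{27}$$

The result also holds for finitely many $\delta$ barriers in $d=1$ (Appendix C). It thus covers the continuum double barrier, the kind of system for which rapid convergence was observed in Ref. [2].

## V. Conclusion

We have derived error bounds for both versions of the truncation method in the continuum. For arbitrary static potentials, the worst-case convergence is set by the minimal heating time $t_M$. The exponent $\eta t_M$ is optimal for linear and for circular polarization, and no approximation of the full Green's function confined to the same photoblocks can improve it. For localized scatterers the convergence is faster than exponential and persists at real energies.

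Three finer points remain open. The doubled exponent for $\Gamma_{00}$ has been shown to be optimal only for the eigenstate truncation with circular polarization. For linear polarization, the exact constant is attained in the microwave regime $\hbar\Omega\ll\omega$, while for $\omega\ll M\hbar\Omega$ the exponents in Eqs. (11) and (23) differ by a factor $4/\pi$. Finally, Eq. (27) is an upper bound only.

## Appendix A: Removal of the boundedness assumption

Let $\mathcal D$ consist of the vectors with finitely many nonzero blocks, each of bounded energy with respect to $H_0$. The operator $K$ is symmetric on $\mathcal D$.

Suppose that a square-summable $\psi$ solves Eq. (4) weakly. By Eq. (2), $\mathbf v$ maps the Hilbert space into the dual of the form domain of $H_0$. Hence each $\psi_n$ lies in the form domain. A second use of Eq. (4) puts it in the domain of $H_0$, which justifies Eq. (5).

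Now let $f=0$. Take the scalar product of Eq. (4) with $\psi_n$ and sum the imaginary parts over $|n|\le M$. With Eq. (5),

$$|\eta|\,\|P\psi\|^2\le|\langle P\psi,PKQ\psi\rangle|\le C\sqrt M\sum_{M\le|n|\le M+2}\|\psi_n\|^2 .$$

The right side tends to zero along a subsequence, because $\sum M^{-1/2}$ diverges. Thus $\psi=0$ for either sign of $\eta$, and $K$ is essentially self-adjoint on $\mathcal D$.

Let $\Pi$ project on $H_0\le\mathcal E$. The bounded operators $\Pi H_0$ and $\Pi\mathbf v\Pi$ satisfy Eq. (2). The corresponding $K$ converges to the original one on $\mathcal D$ as $\mathcal E\to\infty$. The resolvents therefore converge on the dense set $(z-K)\mathcal D$, and hence strongly. Equation (11) is independent of $\mathcal E$ and survives the limit.

## Appendix B: Derivation of the criterion (18)

Chebyshev's inequality gives $\|(1-R_m)\Psi_u\|\le\frac12$, so $\|R_m\Psi_u\|\ge\frac12$. Let $h(z)=e^{-(z-\omega_0)^2/w^2}$. For real $x$ we have $|1-h(x)|\le|x-\omega_0|/w$, and hence $\|\Phi-h(K)\Phi\|\le\frac14$. It follows that

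$$\|R_me^{-iKu}h(K)\Phi\|\ge\tfrac14 .$$

By Cauchy's formula and the spectral theorem,

$$e^{-iKu}h(K)=\frac1{2\pi i}\left(\int_{\mathbb R-i\eta}-\int_{\mathbb R+i\eta}\right)dz\,e^{-izu}h(z)\Gamma(z).$$

On both lines $|h(z)|\le e\,h(\mathrm{Re}\,z)$ and $\|\Gamma\|\le1/\eta$. The integral of $h$ over the real axis is $\sqrt\pi w$. At most a fraction $e^{-2\eta u}$ of it lies outside the interval $|\omega-\omega_0|\le w\sqrt{2\eta u}$.

Let $Y$ be the maximum of $\|R_m\Gamma(\omega+i\eta)\Phi\|$ on that interval. Since $e/(2\sqrt\pi)<1$,

$$\tfrac14\le w\left(e^{\eta u}Y+2\eta^{-1}e^{-\eta u}\right)\le we^{\eta u}Y+\tfrac18 .$$

This is Eq. (18).

## Appendix C: Derivation of the estimates (25)

Let $\bar{\mathbf A}=u^{-1}\int_{t-u}^t\mathbf A$. The free propagator $U_0(t,t-u)$ has the kernel

$$(2\pi iu)^{-d/2}\exp\left[\frac{i(\mathbf x-\mathbf y+u\bar{\mathbf A})^2}{2u}\right]. \tag{C1}$$

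Equation (3) gives

$$\tilde g_\tau=-i\int_0^\infty du\,e^{i\omega u}L(t+i\tau,u)\,e^{iuN}, \tag{C2}$$

where $L(t,u)=D(t)^{-1}\chi U_0(t,t-u)\chi D(t-u)$. Explicitly,

$$L=e^{i\Theta}\,e^{i\mathbf x\cdot[\bar{\mathbf A}-\mathbf A(t)]}\,\chi e^{-iu\mathbf p^2/2}\chi\,e^{i\mathbf x\cdot[\mathbf A(t-u)-\bar{\mathbf A}]},\qquad\Theta=U_pu-\frac12\int_{t-u}^t(\mathbf A-\bar{\mathbf A})^2 . \tag{C3}$$

The kernel of $L$ is entire in $t$ and analytic for $\mathrm{Re}\,u>0$. We estimate it for $|\mathrm{Im}\,t|\le\ln\Lambda$ and $|\mathrm{Im}\,u|\le1$, where $\mathbf A$ and $\dot{\mathbf A}$ are $O(\Lambda)$.

*Short times.* For $|u|\le2$ we have $\mathbf A-\bar{\mathbf A}=O(\Lambda|u|)$ between $t-u$ and $t$. The product of the norms of the three multiplication operators in Eq. (C3) is then at most

$$\exp\left[C\left(\Lambda|u|+\Lambda^2|u|^3\right)\right]. \tag{C4}$$

For real $u$, the remaining factor has norm at most one.

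*Long times.* For $|u|\ge1$ we have $u\bar{\mathbf A}=O(\Lambda)$, so the exponential in Eq. (C1) is $1+O(e^{C\Lambda^2}/|u|)$. The correction is absolutely integrable in Eq. (C2). The leading term is $u^{-d/2}e^{i\omega u}$ times an operator that is $2\pi$-periodic in $u$ and has norm at most $e^{C\Lambda^2}$.

Since $\omega$ is not an integer, $e^{i\omega u}$ times this periodic operator has a bounded primitive. Integration by parts then bounds the long-time integral by $e^{C\Lambda^2}$. The convergence is uniform when a factor $e^{-\eta u}$ is included, and locally uniform in $t$ and $\omega$. This establishes the boundary value in Eq. (24), justifies the shift $t\to t+i\tau$, and proves the first estimate in Eq. (25).

*High photoblocks.* On the subspace $N\ge n_0$ we have $\|e^{iuN}\|\le e^{-n_0\mathrm{Im}\,u}$ for $\mathrm{Im}\,u\ge0$. We deform the contour in Eq. (C2) to

$$0\to\Lambda^{-1}\to\Lambda^{-1}+i\to\infty+i .$$

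By Eq. (C4), the first segment contributes at most $C/\Lambda$.

On the second segment put $u=\Lambda^{-1}+i\sigma$. The expression (C4) is at most $Ce^{C\Lambda^2\sigma}$. The kernel of $\chi e^{-iu\mathbf p^2/2}\chi$ is bounded by

$$|u|^{-d/2}e^{C\sigma/|u|^2}\le\Lambda^{d/2}e^{C\Lambda^2\sigma}.$$

This segment therefore contributes at most $C\Lambda^{d/2}/(n_0-C\Lambda^2)$.

By the long-time argument, the third segment contributes at most $e^{C\Lambda^2-n_0}$.

For $d\le3$ and $C_1$ large enough, the sum is at most $C\Lambda^{-1/2}$. The reflected contour gives the same bound on the subspace $N\le-n_0$. This proves the second estimate in Eq. (25).

*Exceptional energies.* We have shown that $\|g^0R_n\|\to0$, and the same argument applies for $\eta>0$. Each column of $g^0$ is a norm limit of operators with bounded kernels on a bounded set, obtained by cutting off the $u$ integral. Hence $g^0(z)$ is compact. It is analytic for $\eta>0$ and continuous up to non-integer real energies. Moreover, $1-g^0V$ is invertible for $\eta>0$ by the resolvent identity. Under these conditions, the boundary form of the analytic Fredholm theorem [13] states that invertibility fails only on a set of real energies of measure zero.

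*Point barriers.* For $\delta$ barriers in $d=1$, replace functions on the ball by their values at the barriers, the source and the detector. The only change is that the free factor in Eq. (C3) has norm at most $Cu^{-1/2}$ for real $u$. The first segment then contributes $C\Lambda^{-1/2}$, and Eq. (25) is unchanged.
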